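\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}

\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dcl}{dcl}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\ACFA}{\mathsf{ACFA}}
\newcommand{\ACVF}{\mathsf{ACVF}}
\newcommand{\NTP}{\mathsf{NTP}_2}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{pr}[defin]{Proposition}
\newtheorem{co}[defin]{Corollary}
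\newtheorem{lemma}[defin]{Lemma}
\newtheorem{fact}[defin]{Fact}
\newtheorem{eg}[defin]{Example}
\newtheorem{rem}[defin]{Remark}
\newtheorem{claim}{Claim}[defin]
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}

\title{Automorphisms of valued fields in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study valued fields with an automorphism, with no assumption on the characteristic or on the action on the value group, and with no angular component. We prove that an amalgamation problem is solvable exactly when the henselisations amalgamate as pure difference fields, characterise the existentially closed objects, and show that their positive theory is $\NTP$. This solves a problem of Dobrowolski, Gallinaro and Mennuni, and extends their results to positive and mixed characteristic. Along the way, we obtain an Ax--Kochen--Ershov principle over algebraically closed bases.
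\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A \emph{valued difference field} is a valued field $(K,v)$ with an automorphism $\sigma$ mapping the valuation ring $\cO$ onto itself. Such a $\sigma$ acts on the residue field $k$ and on the value group $\Gamma$. Much of the model theory of these structures aims at reducing questions about $K$ to questions about $k$ and $\Gamma$. In residual characteristic zero this was achieved, under successively weaker hypotheses on the action on $\Gamma$, in \cite{BMS,AvD,Az,Pa,DO}. For finitely ramified fields of mixed characteristic see \cite{BMS,Ri}.

The \emph{existentially closed} valued difference fields, which are the natural universal domains of the subject, were investigated by Dobrowolski, Gallinaro and Mennuni \cite{DGM}, building on the amalgamation theorem for ordered abelian groups with an automorphism \cite{DM}. In residual characteristic zero, and given an equivariant angular component or cross-section, they show that amalgamation is controlled by the residue fields and describe the existentially closed objects. They also prove $\NTP$ in residual characteristic zero. At the end of \cite[Section~3]{DGM} they ask for a description of the solvable amalgamation problems, and of the existentially closed objects, when no auxiliary map is present.

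We answer both questions, and we do so in every characteristic. In residual characteristic $p$ the answer to the first cannot be phrased in terms of $k$ and $\Gamma$, nor of the leading term structure $\RV$, because these do not see how $\sigma$ acts on wildly ramified extensions (Example~\ref{eg:wild}). It turns out that algebraic extensions are the only source of obstructions.

\begin{alphthm}[Theorem~\ref{thm:ap}]\label{A}
An amalgamation problem $L\leftarrow K\to M$ of valued difference fields has a solution if and only if the problem $L^h\leftarrow K^h\to M^h$ given by the henselisations has a solution in the category of difference fields. In particular, every algebraically closed valued difference field is an amalgamation base.
\end{alphthm}

\begin{alphthm}[Theorem~\ref{thm:ec}]\label{B}
A valued difference field is existentially closed if and only if its residue field and value group are existentially closed, and every $\sigma$-polynomial in one variable over $\cO$ with nonconstant reduction has a root in $\cO$.
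\end{alphthm}

The closest earlier work in positive characteristic is that of Dor and Hrushovski \cite{DH}. They prove amalgamation over algebraically closed bases, and find the model companion, for fields of equal characteristic on which $\sigma$ is \emph{$\omega$-increasing}, that is, $\sigma(\gamma)>n\gamma$ for all $\gamma>0$ and all $n$. Their proof relies on this hypothesis to control finite $\sigma$-invariant extensions. Without it such extensions abound, and we have to realise all of them.

We do this in Section~\ref{sec:emb}, where we prove an embedding theorem relative to $\RV$ (Theorem~\ref{thm:emb}). As in \cite{Az,DO}, we use a transfinite Newton approximation, but we run it on a finite cover of a polydisc, with connected components in the role of balls. The polydiscs that occur are homogeneous under the automorphisms fixing $\RV$. This forces the reductions of the components to be algebraic groups, so that each Newton step becomes a variant of Lang's theorem. Related additive structures appear in the ramification theory of Abbes and Saito \cite{AS} and in \cite{DH}. Theorems~\ref{A} and~\ref{B} are deduced in Section~\ref{sec:ap}. Versions with an angular component are in Remark~\ref{rem:ac}; we do not treat the expansions by a cross-section or by a lift of the residue field, which are also considered in \cite{DGM}.

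In Section~\ref{sec:ntp} we turn to the tree property of the second kind. Like Chernikov and Hils \cite{CH}, whose method is adapted in \cite{DGM}, we exploit the fact that $\ACVF$ is $\mathsf{NIP}$. We replace their analysis of immediate extensions by a Galois-theoretic argument modelled on the independence theorem for $\ACFA$ \cite{CHr}.

\begin{alphthm}[Theorem~\ref{thm:ntp}]
Existentially closed valued difference fields, of any characteristic, are $\NTP$ in the sense of positive logic.
\end{alphthm}

\section{Preliminaries}

\subsection{Valued difference fields}

All difference fields and difference ordered groups are inversive. We write $E\langle b\rangle$ for the difference field generated by $b$ over $E$. A valued field is \emph{maximal} iff it has no proper immediate extension, equivalently iff it is spherically complete \cite{Kap}.

Let $\rv\colon K^\times\to\RV(K)=K^\times/(1+\mathfrak m)$ be the projection. An \emph{$\RV$-embedding} $h\colon\RV(L)\to\RV(N)$ is a group homomorphism giving rise to an embedding of residue fields and to an embedding of ordered value groups; we denote the latter by $h$ too. An embedding $f$ of valued fields \emph{induces} $h$ iff $\rv\circ f=h\circ\rv$. By $\Aut(N/E,\RV)$ we mean the group of valued field automorphisms of $N$ fixing $E$ and $\RV(N)$ pointwise. The following is standard and does not involve $\sigma$.

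\begin{fact}\label{f:lift}
Let $A\subseteq L$ and $N$ be valued fields, with $L$ and $N$ algebraically closed and $N$ maximal, and let $h\colon\RV(L)\to\RV(N)$ be an $\RV$-embedding. Every embedding $f\colon A\to N$ inducing the restriction of $h$ extends to an embedding $L\to N$ inducing $h$. This is surjective if $h$ is surjective and $L$ is maximal.
\end{fact}
\begin{proof}
Every automorphism of $\RV(A^\alg)$ over $\RV(A)$ comes from the decomposition group \cite[Chapter~5]{EP}, so $f$ extends suitably to $A^\alg$. If $A=A^\alg$ and $a\in L\setminus A$, then the sets $\{x\in N:\rv(x-f(c))=h(\rv(a-c))\}$, for $c\in A$, form a chain of balls. As polynomials over $A$ split, we may send $a$ to any point of the intersection. Now apply Zorn's Lemma. In the last assertion, $N$ is immediate over the image of $L$.
\end{proof}

In particular, the automorphism of an algebraically closed valued difference field extends to any maximal immediate extension. Moreover, if $E$ is a common subfield of $L$ and $N$, then $\Aut(N/E,\RV)$ acts transitively on the embeddings $L\to N$ over $E$ that induce $h$.

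We identify a $\sigma$-polynomial $P$ of order at most $n$ with a polynomial in $x_0,\ldots,x_n$, and write $P(a)$ for $P(a,\ldots,\sigma^n a)$. For $I\in\mathbb N^{n+1}$, let $P_I$ be the corresponding Taylor coefficient, and put $I\cdot\gamma=\sum_jI_j\sigma^j(\gamma)$.

\begin{defin}
A valued difference field $K$ is
\begin{enumerate}
\item \emph{full} iff it is algebraically closed and nontrivially valued, $k\models\ACFA$, and for every $I\ne0$ the increasing map $\gamma\mapsto I\cdot\gamma$ is surjective on $\Gamma$;
\item \emph{$\sigma$-Newtonian} iff every $\sigma$-polynomial over $\cO$ with nonconstant reduction has a root in $\cO$.
\end{enumerate}
\end{defin}

Both notions are first-order. Let $K$ be full, $P$ nonconstant and $P(a)\ne0$. Define $\gamma(P,a)$ as the largest $\gamma$ such that
\[
v(P(a))\ge v(P_I(a))+I\cdot\gamma\quad\text{for some }I\neq0 .
\]
The \emph{reduction of $P$ on the closed ball} $B(a,\gamma)$ is obtained by dividing $P(a+tx)$, where $v(t)=\gamma$, by a coefficient of least valuation and taking residues. Whether it is constant depends only on the ball, and it is nonconstant exactly when $\gamma\le\gamma(P,a)$. So, if $K$ is $\sigma$-Newtonian, then $P$ has a root in $B(a,\gamma(P,a))$.

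\begin{lemma}\label{l:newton}
A maximal full valued difference field is $\sigma$-Newtonian.
\end{lemma}
\begin{proof}
Suppose that $P$ has nonconstant reduction on $\cO$ but no root there. Take a maximal chain of closed balls in $\cO$ on which $P$ has nonconstant reduction, and a point $a$ in its intersection. The ball $B(a,\gamma(P,a))$ lies inside every member of the chain. The reduction of $P$ on it has a root in $k\models\ACFA$. If $a'$ lifts this root, then $\gamma(P,a')>\gamma(P,a)$, so the chain was not maximal.
\end{proof}

\begin{lemma}\label{l:const}
Let $L$ be full and $\sigma$-Newtonian, $E$ a difference subfield, and $b\in L\setminus E$. Let $Q$ be a $\sigma$-polynomial over $E$ with no root in
\[
\{x\in L: v(x-b)>v(b-c)\text{ for all }c\in E\}.
\]
Then there is $c\in E$ such that $\rv Q(x_0,\ldots,x_n)=\rv Q(b)$ whenever the $x_i$, taken in any valued field extension of $E\langle b\rangle$, satisfy $v(x_i-\sigma^ib)>\sigma^iv(b-c)$.
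\end{lemma}
\begin{proof}
We may assume $Q$ is nonconstant. It has a root in $B(b,\gamma(Q,b))$, hence $\gamma(Q,b)\le v(b-c)$ for some $c\in E$. Thus $v(Q(b))\le v(Q_I(b))+I\cdot v(b-c)$ for all $I\ne0$, and we conclude by Taylor expansion.
\end{proof}

\begin{lemma}\label{l:maxsub}
Let $N$ be full, $\sigma$-Newtonian and $\kappa^+$-saturated, with $\kappa$ infinite. Every subset of size at most $\kappa$ is contained in a difference subfield that is full, maximal as a valued field, and of size at most $2^\kappa$.
\end{lemma}
\begin{proof}
Take an elementary substructure of size $\kappa$ containing the set. Let $E$ be maximal under inclusion among its algebraically closed immediate difference field extensions in $N$. Then $E$ is full and $|E|\le2^\kappa$.

Suppose that some chain of closed balls of $E$ has no point in $E$. By saturation it has points in $N$. Choose one, $b$, for which the transcendence degree $n\le\omega$ of $E\langle b\rangle$ over $E$ is least. Then Lemma~\ref{l:const} applies to every nonzero $Q$ of order less than $n$. As $\{v(b-c):c\in E\}$ has no maximum, $\rv Q(b)=\rv Q(c')$ for some $c'\in E$. So $E(\sigma^ib:0\le i<n)$ is immediate over $E$, and hence so is $E\langle b\rangle^\alg$, a contradiction.
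\end{proof}

We will need the following variant of Lang's theorem. If $H$ is an algebraic group over a difference field and $V\le H\times H^\sigma$, let $V^{(j)}$ be the group of all $(z_0,\ldots,z_j)$ with $(z_i,z_{i+1})\in V^{\sigma^i}$ for $i<j$.

\begin{lemma}\label{l:lang}
Let $H$ be a connected commutative algebraic group over $k\models\ACFA$, and let $V\le H\times H^\sigma$ be a closed subgroup with $r=\dim V-\dim H\ge0$. If $\dim V^{(j)}-rj$ is bounded above, then every coset of $V$ contains a point $(z,\sigma z)$.
\end{lemma}
\begin{proof}
We use induction on $\dim H$, and may assume that $V$ is connected. If both projections of $V$ are surjective, the conclusion is an axiom of $\ACFA$. Otherwise, by symmetry, say that the first one has image $H_1\ne H$. The group $V_1=V\cap(H_1\times H_1^\sigma)$ is the kernel of $V\to H^\sigma/H_1^\sigma$. So $r_1=\dim V_1-\dim H_1\ge r$, with equality exactly when this map is onto. Counting equations gives $\dim V_1^{(j)}\ge r_1j$. Since $V_1^{(j)}\subseteq V^{(j)}$, we get $r_1=r$.

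After a translation by some $(c,\sigma c)$, the given coset is contained in $H_1\times H^\sigma$. By surjectivity it meets $H_1\times H_1^\sigma$, necessarily in a coset of $V_1$, and the inductive hypothesis applies.
\end{proof}

\subsection{Covers of polydiscs}

In this subsection $N$ is a model of $\ACVF$, with no automorphism. We identify varieties with their sets of rational points. A \emph{cover} is a finite surjective morphism $\pi\colon X\to\mathbb A^m$ with $X$ integral. A \emph{polydisc} $D$ is a product of $m$ closed balls; its \emph{radius} is a tuple $\delta\in\Gamma^m$. Choose an affine coordinate $\xi_i$ identifying the $i$-th ball with $\cO$, and put $X_D=\pi^{-1}(D)$.

Let $S_D$ be the integral closure of $\cO[\xi]$ in $N[X]$. By looking at minimal polynomials, one sees that it consists of the functions mapping $X_D$ into $\cO$. We use the reduced fibre theorem over valuation rings of arbitrary rank.

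\begin{fact}[{\cite[Theorem~3.5.5]{Te}}]\label{f:rft}
The $\cO$-algebra $S_D$ is finitely presented, and $S_D\otimes k$ is reduced.
\end{fact}

Put $\bar X_D=\Spec(S_D\otimes k)$. It is finite over $\mathbb A^m_k$ through a map $\bar\xi$, and there is a reduction map $\red_D\colon X_D\to\bar X_D$. The \emph{components} of $X_D$ are the preimages of the connected components of $\bar X_D$. We write $X(p,\delta)$ for the component containing $p$ over the polydisc of radius $\delta$ around $\pi(p)$. It decreases as $\delta$ increases.

Since $\cO[\xi]$ is normal, going-down holds for $\cO[\xi]\subseteq S_D$. Hence every irreducible component of $\bar X_D$ maps onto $\mathbb A_k^m$, and every $z\in\bar X_D$ lifts to a point of $X_D$ above any prescribed lift of $\bar\xi(z)$. In particular $\red_D$ is surjective, and \emph{every component maps onto $D$}.

\begin{lemma}\label{l:unif}
As $X$ varies in a family and $D$ varies among polydiscs, $\bar X_D$, $\red_D$ and the components of $X_D$ are uniformly definable in $\ACVF$, and they are compatible with extensions of $N$. If $X$ and $D$ are defined over a model $E\subseteq N$, then $\red_D$ is given by the residues of regular functions defined over $E$.
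\end{lemma}
\begin{proof}
Consider a tuple $g$ from $S_D$ that contains $\xi$ and generates $N[X]$, together with polynomials over $\cO$ vanishing at $g$ whose residues generate a radical ideal with zero set $\res(g(X_D))$. Such data exist by Fact~\ref{f:rft}. In bounded degree and length, the requirements are first-order in the coefficients.

Given such data, the ideal presents $\cO[g]\otimes k$, and $\cO[g]\otimes k\to S_D\otimes k$ is injective. By \cite[11.3.7]{EGA}, the cokernel of $\cO[g]\to S_D$ is $\cO$-flat at the points of the special fibre. Being torsion, it vanishes there. So the ideal presents $\bar X_D$, and $\red_D=\res\circ g$. The lemma now follows from compactness and model completeness.
\end{proof}

\begin{lemma}\label{l:comp}
Let $X$ and $X'$ be covers, and let $D$ be a polydisc of radius $\delta$.
\begin{enumerate}
\item If $g\in N[X]$ has no zero on $X_D$ and $\rv(g)$ takes finitely many values there, then $\rv(g)$ is constant on each component.
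\item If $\red_D(p)=\red_D(p')$, then $p'\in X(p,\delta')$ for some $\delta'$ larger than $\delta$ in every coordinate.
\item Let $W\subseteq X\times X'$ be Zariski closed, $p\in X$ and $p'\in X'$. The set $\Theta$ of pairs $(\delta,\delta')$ such that $W$ meets $X(p,\delta)\times X'(p',\delta')$ is definable in the ordered group $\Gamma$, downward closed and topologically closed. If it contains all pairs, then $(p,p')\in W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Definability follows from Lemma~\ref{l:unif}, and downward closedness is clear. By the same lemma, the other statements are first-order for data of bounded complexity. As $\ACVF$ is complete in each pair of characteristics, we may assume that $N$ is complete of rank one. Then $X_D$ is the set of classical points of a reduced equidimensional affinoid space. The completion of $S_D$ is a model with reduced special fibre, so $\bar X_D$ is the canonical reduction \cite[6.4.3]{BGR}. Thus our components correspond to the connected components of the Berkovich space \cite{Be}.

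(1) The finitely many conditions $\rv(g)=\rho$ define disjoint open subsets of the Berkovich space, which cover it by model completeness.

(2) The fibres of the reduction map over closed points are connected \cite[Satz~6.1]{Bo}. So $p$ and $p'$ are joined by a path inside such a fibre. Being compact, this path lies over a polydisc of some radius $\delta'$ as required.

(3) As $\varepsilon>0$ decreases, the Berkovich spaces of the $X(p,\delta-\varepsilon)$ form a decreasing family of connected compact spaces. Their intersection is connected, contains $p$ and lies over the polydisc of radius $\delta$, so it is the space of $X(p,\delta)$. Suppose that $(\delta-\varepsilon,\delta'-\varepsilon)\in\Theta$ for all $\varepsilon>0$. By compactness, the strictly affinoid domain of $W$ lying over $X(p,\delta)$ and $X'(p',\delta')$ is nonempty. It then has a classical point, so $(\delta,\delta')\in\Theta$. The last assertion is proved in the same way: the intersection over all $\delta$ is a connected subset of a finite fibre, hence equals $\{p\}$.
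\end{proof}

\begin{lemma}\label{l:stat}
Let $N$ be maximal and $E\subseteq N$ algebraically closed. Let $X$ be a cover defined over $E$, and $D$ a polydisc containing a point of $E^m$. Then $\red_D(\alpha p)=\red_D(p)$ for all $p\in X_D$ and $\alpha\in\Aut(N/E,\RV)$.
\end{lemma}
\begin{proof}
If $\Gamma(E)$ is nontrivial and contains the radii of $D$, this follows from Lemma~\ref{l:unif}. So, given $\gamma\in\Gamma(N)\setminus\Gamma(E)$, it is enough to enlarge $E\subseteq N$ to a similar pair $E_1\subseteq N_1$ such that $\gamma\in\Gamma(E_1)$ and $\alpha$ extends to an element of $\Aut(N_1/E_1,\RV)$.

Let $N(t)$ be the Gauss extension with $v(t)=\gamma$. Let $N_1$ be a maximal immediate extension of $N(t)^\alg$, and put $E_1=E(t)^\alg$. Extend $\alpha$ to $N(t)^h$ by fixing $t$. This extension fixes $E(t)^h$ and is trivial on $\RV$.

Let $E'$ be an extension of $E(t)^h$ of finite degree $e$. The field $E(t)$ has residue field $k(E)$ and value group $\Gamma(E)\oplus\mathbb Z\gamma$, and it is defectless by the generalised stability theorem \cite[Theorem~1.1]{Ku}. Hence $E'=E(t)^h(s)$ with $v(s)=\gamma/e$. Pick $s_0\in N$ with $v(s_0)=\gamma/e$. Then $\res(s/s_0)^e$ is a nonzero $k(E)$-multiple of $\res(t/s_0^e)$, which is a transcendental generator of $k(N(t))$ over $k(N)$. So $\res(s/s_0)$ has degree $e$ over $k(N(t))$, and $1,s,\ldots,s^{e-1}$ is a valuation basis of $N(t)^hE'$ over $N(t)^h$.

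Therefore $\alpha$ extends uniquely to $N(t)^hE'$ so as to fix $E'$, and the extension is trivial on $\RV$. Take the union over all $E'$ and apply Fact~\ref{f:lift}.
\end{proof}

\section{Embeddings}\label{sec:emb}

The next proposition is the heart of the paper.

\begin{pr}\label{p:core}
Let $L$ be full and $\sigma$-Newtonian, and let $N$ be full and maximal. Let $E\ne L$ be a common algebraically closed difference subfield, and $h\colon\RV(L)\to\RV(N)$ an equivariant $\RV$-embedding over $\RV(E)$. There is $b\in L\setminus E$ with the following property. For every finite subset $U$ of $F=E\langle b\rangle^\alg$, there is an embedding of valued fields $\iota\colon F\to N$ over $E$, inducing $h$, such that $\iota(\sigma u)=\sigma\iota(u)$ for all $u\in U$.
\end{pr}

\begin{proof}
We write $b_i=\sigma^ib$ and distinguish two cases.
\begin{itemize}
\item Suppose that some element of $L\setminus E$ is $\sigma$-algebraic over $E$. Choose such an element $b$ and an irreducible $P$ over $E$ with $P(b)=0$, so that the pair $(m,d)$ formed by the order of $P$ and its degree in $x_m$ is lexicographically least. Then $m\ge1$, and $P$ involves $x_0$, so $b_0,\ldots,b_{m-1}$ is a transcendence basis of $F$ over $E$. Put $r=0$, and let $Z\subseteq\mathbb A^{m+1}$ be the zero set of $P$.
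\item Otherwise, let $b\in L\setminus E$ be arbitrary. If $\iota$ works for $\sigma^jU$, then $\sigma^{-j}\iota\sigma^j$ works for $U$. So we may assume that $U\cup\sigma U$ is algebraic over $E(b_0,\ldots,b_{m-1})$ for some $m\ge1$. Put $r=1$ and $Z=\mathbb A^{m+1}$.
\end{itemize}

Let $\cE$ be the set of valued field embeddings $F\to N$ over $E$ inducing $h$. It is stable under conjugation by $\sigma$. By Fact~\ref{f:lift} it is nonempty, and $G=\Aut(N/E,\RV)$ acts transitively on it. For $\iota\in\cE$, put
\[
C=\{h(v(b-c)):c\in E\},\qquad \cB_i=\{x\in N: v(x-\iota b_i)>\sigma^iC\}.
\]
The set $\cB_i$ does not depend on $\iota$, and $\sigma\cB_i=\cB_{i+1}$.

\begin{claim}\label{c:hom}
Every nonzero polynomial in $E[x_0,\ldots,x_{m-1}]$ is nowhere zero and has constant $\rv$ on $\prod_{i<m}\cB_i$. The group $G$ acts transitively on $Z\cap\prod_{i\le m}\cB_i$.
\end{claim}
\begin{proof}
Let $Q\in E[x_0,\ldots,x_m]$ be nonzero, and of degree less than $d$ in $x_m$ if $r=0$. By the choice of $b$, the $\sigma$-polynomial $Q$ has no root in $L\setminus E$. By Lemma~\ref{l:const}, $\rv Q(x)=h(\rv Q(b))$ on $\prod_{i\le m}\cB_i$. Every nonzero element of $E(b_0,\ldots,b_m)$ is a quotient of two such $Q(b)$. Hence, for $x\in Z\cap\prod_{i\le m}\cB_i$, the assignment $b_i\mapsto x_i$ defines an embedding inducing $h$, and this extends to an element of $\cE$.
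\end{proof}

Choose a finite $E[b_0,\ldots,b_{m-1}]$-algebra $S\subseteq F$ whose fraction field contains $U\cup\sigma U$. Then $X=\Spec S$ is a cover defined over $E$. Its conjugate $X^\sigma=\Spec\sigma(S)$ is a cover of the affine space with coordinates $x_1,\ldots,x_m$. Let
\[
W=\Spec E[S,\sigma(S)]\subseteq X\times X^\sigma,
\]
and note that $W$ maps to $Z$. Call $p\in X(N)$ \emph{admissible} iff it is the restriction to $S$ of some $\iota\in\cE$. If moreover $(p,\sigma p)\in W$, then this $\iota$ is as required. Indeed, if $u=s_1/s_2$ and $\sigma u=s_3/s_4$ with $s_j\in S$, then $\sigma(s_1)s_4=\sigma(s_2)s_3$ is one of the equations of $W$. We assume from now on that no admissible $p$ satisfies $(p,\sigma p)\in W$, and derive a contradiction.

For $\gamma\in\Gamma(N)$, abbreviate $X(p,(\gamma,\sigma\gamma,\ldots,\sigma^{m-1}\gamma))$ to $X(p,\gamma)$, and set
\[
T(p)=\{\gamma\in\Gamma(N): W\text{ meets }X(p,\gamma)\times\sigma X(p,\gamma)\}.
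\]

\begin{claim}\label{c:max}
If $p$ is admissible, then $T(p)$ has a maximum $\gamma(p)$, and $\gamma(p)>C$.
\end{claim}
\begin{proof}
Let $p$ be the restriction of $\iota\in\cE$, and let $q\in X^\sigma$ be the restriction of $\iota$ to $\sigma(S)$. Then $(p,q)\in W$. The point $\sigma^{-1}q$ is admissible, so it equals $\alpha p$ for some $\alpha\in G$. Take $c\in E$ and put $\gamma=h(v(b-c))$. By Lemma~\ref{l:stat}, $p$ and $\sigma^{-1}q$ have the same reduction over the polydisc $\prod_{i<m}B(\sigma^ic,\sigma^i\gamma)$. By Lemma~\ref{l:comp}(2), $\sigma^{-1}q\in X(p,\gamma')$ for some $\gamma'>\gamma$, and then $\gamma'\in T(p)$.

It remains to show that the maximum exists. Let $\Theta$ be the set that Lemma~\ref{l:comp}(3) attaches to $W$, $p$ and $\sigma p$. It is a finite union of closed convex polyhedra, which we may replace by their downward closures. By Fourier--Motzkin elimination, these are defined by weak inequalities bounding $\mathbb N$-linear forms from above. Thus $T(p)$ is a finite union of finite intersections of sets $\{\gamma:I\cdot\gamma\le\mu\}$. Since $N$ is full, the nonempty set $T(p)$ either has a maximum or is all of $\Gamma(N)$. The latter would give $(p,\sigma p)\in W$.
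\end{proof}

\begin{claim}\label{c:adm}
If $p$ is admissible and $\gamma>C$, then all points of $X(p,\gamma)$ are admissible.
\end{claim}
\begin{proof}
The polydisc $D$ below $X(p,\gamma)$ is contained in $\prod_{i<m}\cB_i$. Let $g\in S\setminus\{0\}$. By Claim~\ref{c:hom}, the nonzero coefficients of the minimal polynomial of $g$ over $E[b_0,\ldots,b_{m-1}]$ have constant $\rv$ on $D$. So $g$ has no zero on $X_D$, and by the Newton polygon $\rv(g)$ takes finitely many values there. By Lemma~\ref{l:comp}(1), $\rv(g)$ equals $h(\rv g)$ on all of $X(p,\gamma)$. Now apply Fact~\ref{f:lift}.
\end{proof}

\begin{claim}\label{c:step}
If $p$ is admissible, there is $p'\in X(p,\gamma(p))$ with $\gamma(p')>\gamma(p)$.
\end{claim}
\begin{proof}
Put $\gamma=\gamma(p)$ and $Y=X(p,\gamma)$, and let $D=\prod_{i<m}D_i$ be the image of $Y$. As $W$ meets $Y\times\sigma Y$, the balls $D_i$ and $\sigma D_{i-1}$ meet for $0<i<m$. They have the same radius, so $D_i=\sigma^iD_0$. Let $D^+=\prod_{i\le m}\sigma^iD_0$, a subset of $\prod_{i\le m}\cB_i$. On its factors we use the conjugates $\xi_i$ of one coordinate $\xi_0$ on $D_0$. An element of $G$ that preserves $\sigma^iD_0$ acts on the residue of $\xi_i$ by a translation, because it is trivial on $\RV$. Let $\bar Y=\red_D(Y)$. The reduction of $\sigma Y$ is then $\bar Y^\sigma$, and reduction commutes with $\sigma$.

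\emph{The variety $\bar Y$ is a group.} Let $\tilde H$ be the group of automorphisms of the $k$-variety $\bar Y$ that lie over a translation of $\mathbb A^m_k$. An element of $G$ that preserves $Y$ acts on $S\otimes_EN$ through the second factor, preserves $S_D$, and fixes $k$. So it induces an element of $\tilde H$. By Claim~\ref{c:adm}, the stabiliser of $Y$ in $G$ is transitive on $Y$. Hence $\tilde H$ is transitive on $\bar Y$, which is therefore smooth and, being connected, irreducible.

The graph of an element of $\tilde H$ is an irreducible component of $\{(z,z'):\bar\xi(z')=\bar\xi(z)+a\}$ for some $a\in k^m$. Therefore $\tilde H$ is definable in the pure field $k$, so we may regard it as an algebraic group, and it maps onto $\Ga^m$ with finite kernel. Its identity component $H$ is commutative, because the commutator subgroup of $H$ is connected and finite. The finitely many $H$-orbits are permuted transitively by $\tilde H$ and $\bar Y$ is irreducible, so there is only one. A faithful transitive action of a commutative group is simply transitive. We may thus identify $\bar Y$ with $H$, by choosing a base point above $0$, and accordingly $\bar Y^\sigma$ with $H^\sigma$. Then $\bar\xi\colon H\to\Ga^m$ is a surjective homomorphism with finite kernel.

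\emph{The reduction of $W$ is a union of cosets.} Let $\bar W\subseteq H\times H^\sigma$ be the set of reductions of points of $W\cap(Y\times\sigma Y)$. It is nonempty, and constructible because $k$ is stably embedded in $\ACVF$. Let $V\le H\times H^\sigma$ be the identity component of its stabiliser in $\tilde H\times\tilde H^\sigma$. Then $\bar W$ is a union of cosets of $V$.

Let $\bar Z\subseteq\mathbb A_k^{m+1}$ be the reduction of $Z\cap D^+$. It is the whole space if $r=1$, and the zero set of the reduction of $P$ on $D^+$ if $r=0$. In either case $\dim\bar Z=m+r$. The set $\bar W$ maps to $\bar Z$ with finite fibres, so $\dim V\le m+r$. Conversely, by Claim~\ref{c:hom}, the stabiliser of $D^+$ in $G$ acts transitively on $\bar Z$, by translations. Those of its elements that preserve $Y$ and $\sigma Y$ form a subgroup of finite index, which stabilises $\bar W$ because $W$ is defined over $E$. So finitely many translates of the image of $V$ cover $\bar Z$, and $\dim V=m+r$.

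\emph{The Newton step.} The image of $V$ in $\Ga^m\times\Ga^m$ is
\[
\{(a_0,\ldots,a_{m-1};a_1,\ldots,a_m):a\in\Lambda\}
\]
for a closed subgroup $\Lambda\le\Ga^{m+1}$ of dimension $m+r$. Hence $V^{(j)}$ maps with finite kernel to the group of those $(a_0,\ldots,a_{m+j-1})$ with $(a_i,\ldots,a_{i+m})\in\Lambda^{\sigma^i}$ for all $i<j$. This group has dimension at most $m+j$. If $r=0$, a nonzero additive polynomial vanishes on $\Lambda$. Looking at its last variable, we see that each of the $j$ conditions determines a new coordinate up to finitely many choices. So $\dim V^{(j)}\le m+rj$ in both cases.

By Lemma~\ref{l:lang}, $\bar W$ contains a point $(z,\sigma z)$. Lift it to $(p',q')\in W\cap(Y\times\sigma Y)$. Then $p'$ and $\sigma^{-1}q'$ have the same reduction. By Lemma~\ref{l:comp}(2), $\sigma^{-1}q'\in X(p',\gamma')$ for some $\gamma'>\gamma$, and so $\gamma'\in T(p')$.
\end{proof}

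To conclude, take a maximal chain of sets of the form $X(p,\gamma)$ with $p$ admissible and $C<\gamma\in T(p)$. As $N$ is spherically complete, the polydiscs below them have a common point. Every member of the chain meets the finite fibre above this point, so the members have a common point $p$, which is admissible by Claim~\ref{c:adm}. Each member can be written as $X(p,\gamma)$ with $\gamma\in T(p)$, and so contains $X(p,\gamma(p))$. Claim~\ref{c:step} provides a strictly smaller set of the same form, contradicting maximality.
\end{proof}

\begin{thm}\label{thm:emb}
Let $L$ be an algebraically closed valued difference field, and let $N$ be full, $\sigma$-Newtonian and $(2^{|L|})^+$-saturated. Let $E$ be a common algebraically closed difference subfield. Every equivariant $\RV$-embedding $h\colon\RV(L)\to\RV(N)$ over $\RV(E)$ is induced by an embedding of valued difference fields $L\to N$ over $E$.
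\end{thm}
\begin{proof}
By Lemma~\ref{l:maxsub}, there is a full maximal $N_0\subseteq N$ of size at most $2^{|L|}$ that contains $E$ and whose $\RV$ contains the image of $h$. Use Fact~\ref{f:lift} to embed $L$ in $N_0$ as a valued field, over $E$ and inducing $h$. Use it again to extend $\sigma_L$ to an automorphism $\tau$ of $N_0$ that agrees with $\sigma_N$ on $\RV(N_0)$. Replacing $L$ by $(N_0,\tau)$, we may assume that $L$ is full and maximal, hence $\sigma$-Newtonian, that $h$ has image $\RV(N_0)$, and that $N$ is $|L|^+$-saturated.

By Zorn's Lemma, we may enlarge $E$ until no larger algebraically closed difference subfield of $L$ embeds in $N$ over $E$ inducing $h$. Suppose that $E\ne L$. Choose a full maximal $N_1\subseteq N$ containing $N_0$ and the image of $E$, and let $F$ be given by Proposition~\ref{p:core} applied to $N_1$. The conditions for a map $F\to N$ to be an embedding of valued difference fields over $E$ inducing $h$ are then finitely satisfiable in $N_1$. By saturation such an embedding exists, a contradiction.
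\end{proof}

We obtain an Ax--Kochen--Ershov principle. Here $\RV$ is equipped with its multiplication, the addition of $k$, the order of $\Gamma$, and $\sigma$.

\begin{co}
Let $L$ and $N$ be full and $\sigma$-Newtonian, with a common algebraically closed difference subfield $E$. Then $L\equiv_EN$ if and only if $\RV(L)\equiv_{\RV(E)}\RV(N)$.
\end{co}
\begin{proof}
Left to right is clear. For the converse, assume that $L$ and $N$ are $(2^{|E|})^+$-saturated. Consider the isomorphisms between algebraically closed difference subfields of size $|E|$ that are the identity on $E$ and induce elementary maps on $\RV$. To extend one of them to a larger such subfield, first extend the elementary map, then apply Theorem~\ref{thm:emb}. So they form a back-and-forth system.
\end{proof}

\section{Amalgamation}\label{sec:ap}

We begin by showing that the criterion of \cite{DGM} does not survive in positive characteristic.

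\begin{eg}\label{eg:wild}
Let $K=\mathbb F_p^\alg((t))$ with $\sigma=\mathrm{id}$, and let $y^p-y=t^{-1}$. Let $L$ and $M$ both be $K(y)$, with $\sigma_L(y)=y$ and $\sigma_M(y)=y+1$. As $\rv(y+1)=\rv(y)$, both automorphisms are trivial on $\RV$, so every angular component of $K(y)$ is equivariant for both. Yet there is no amalgam over $K$, since the two copies of $y$ would differ by an element of $\mathbb F_p$.
\end{eg}

\subsection{Set-up}

The following lemma takes the place of angular components.

\begin{lemma}\label{l:rv}
Let $E$ be a common algebraically closed difference subfield of $L$ and $N$, where $N$ is full and $|L|^+$-saturated. Every equivariant embedding $e\colon\Gamma(L)\to\Gamma(N)$ over $\Gamma(E)$ comes from an equivariant $\RV$-embedding over $\RV(E)$.
\end{lemma}
\begin{proof}
Choose an algebraically closed difference subfield $M\subseteq N$ of size $|L|$, containing $E$, with $e(\Gamma(L))\subseteq\Gamma(M)$. Let $\gr K=\bigoplus_\gamma\{v\ge\gamma\}/\{v>\gamma\}$ denote the graded ring of a valued field $K$; its nonzero homogeneous elements form $\RV(K)$. The ring $A=\gr L\otimes_{\gr E}\gr M$ is graded by $\Gamma(L)\oplus_{\Gamma(E)}\Gamma(M)$, which is torsion-free because $\Gamma(E)$ is divisible. Each graded piece is generated by a unit over the piece of degree zero. The latter is $k(L)\otimes_{k(E)}k(M)$, a domain. Hence $A$ is a domain.

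Coarsen the grading along $e+\mathrm{id}$, and let $k'$ be the fraction field of the new piece of degree zero. It is a difference field extension of the algebraically closed field $k(M)$. So there is an embedding $j\colon k'\to k(N)$ over $k(M)$ \cite[Theorem~1.3]{CHr}. For $a\in\RV(L)$, choose $a'\in\RV(M)$ of value $e(v(a))$ and set
\[
h(a)=j(a\otimes a'^{-1})\,a'.
\]
This does not depend on $a'$. The map $h$ is multiplicative and equivariant, is the identity on $\RV(E)$, and gives rise to $j|_{k(L)}$ and to $e$.
\end{proof}

\subsection{Existential closedness and amalgamation}

\begin{thm}\label{thm:ec}
A valued difference field $K$ is existentially closed if and only if it is $\sigma$-Newtonian and both $k(K)$ and $\Gamma(K)$ are existentially closed.
\end{thm}
\begin{proof}
An existentially closed difference ordered group is nontrivial. On it, every map $\gamma\mapsto I\cdot\gamma$ with $I\ne0$ is surjective: this map is an equivariant embedding, and it becomes surjective on the direct limit of its iterates.

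Let $K$ be existentially closed. By \cite[Proposition~2.3]{DGM}, it is algebraically closed and $k(K)$, $\Gamma(K)$ are existentially closed. So $K$ is full. Extend $\sigma$ to a maximal immediate extension. This is $\sigma$-Newtonian by Lemma~\ref{l:newton}, and hence so is $K$.

Conversely, assume the conditions. Monic polynomials over $\cO$ have roots, so $K$ is algebraically closed, and therefore full. Let $L$ be an extension of $K$, which we may assume algebraically closed, and let $N\succeq K$ be sufficiently saturated. Since $\Gamma(K)$ is existentially closed, $\Gamma(L)$ embeds in $\Gamma(N)$ over $\Gamma(K)$. By Lemma~\ref{l:rv} and Theorem~\ref{thm:emb}, $L$ embeds in $N$ over $K$. So $K$ is existentially closed in $L$.
\end{proof}

\begin{eg}
If $k\models\ACFA$, of any characteristic, and $\Gamma$ is existentially closed, then the Hahn field $k((\Gamma))$ with its natural automorphism is existentially closed, by Lemma~\ref{l:newton} and Theorem~\ref{thm:ec}. In characteristic zero this is shown in \cite{DGM}.
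\end{eg}

Recall that $\sigma$ extends uniquely to the henselisation.

\begin{thm}\label{thm:ap}
An amalgamation problem $L\leftarrow K\to M$ of valued difference fields has a solution if and only if $L^h\leftarrow K^h\to M^h$ has a solution in the category of difference fields.

In particular, $K$ is an amalgamation base if and only if all extensions of $\sigma$ from $K^h$ to $K^\alg$ are conjugate over $K^h$.
\end{thm}
\begin{proof}
Suppose first that $K$ is algebraically closed; we show that a solution exists. We may assume that $L$ is algebraically closed and $M$ is existentially closed. Let $N\succeq M$ be sufficiently saturated. By Theorem~\ref{thm:ec}, it is full and $\sigma$-Newtonian. Difference ordered groups have the amalgamation property \cite[Theorem~5.10]{DM}, and $\Gamma(M)$ is existentially closed, so $\Gamma(L)$ embeds in $\Gamma(N)$ over $\Gamma(K)$. By Lemma~\ref{l:rv} and Theorem~\ref{thm:emb}, $L$ embeds in $N$ over $K$.

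In general, the henselisation of a solution solves the second problem. Conversely, let $\Omega$ be an algebraically closed difference field containing $L^h$ and $M^h$ over $K^h$. The algebraic closures of $L^h$ and $M^h$ in $\Omega$ are difference subfields. The valuations extend uniquely to them, so the extensions are compatible with $\sigma$. They agree on $K^\alg$, because $K^h$ is henselian. Now amalgamate over $K^\alg$.

If all extensions of $\sigma$ to $K^\alg$ are conjugate over $K^h$, then the copies of $K^\alg$ in $L^\alg$ and $M^\alg$ can be identified, and we amalgamate over them. Conversely, an amalgam over $K$ of two such extensions provides a conjugacy between them.
\end{proof}

\begin{rem}\label{rem:ac}
Theorem~\ref{thm:ec}, and amalgamation over algebraically closed bases, also hold in every characteristic for fields with an equivariant angular component. Existentially closed objects of that category have existentially closed reducts \cite[Corollary~2.19]{DGM}. An angular component identifies $\RV$ with $k^\times\times\Gamma$, so a pair of embeddings of residue fields and of value groups gives an $\RV$-embedding, and any embedding inducing it respects the angular components. The proofs go through with this observation in place of Lemma~\ref{l:rv}.
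\end{rem}

\section{The tree property of the second kind}\label{sec:ntp}

Existential formulas are equivalent to positive ones in valued difference fields, so the definition of \cite{DGK} takes the following form. An existential formula $\varphi(x,y)$ has $\mathsf{TP}_2$ in an existentially closed $M$ iff there are $\ell\ge2$, an existential formula $\psi(y_1,\ldots,y_\ell)$ and an array $(a_{ij})_{i,j<\omega}$ in $M$ such that
\begin{enumerate}
\item the formula $\psi(y_1,\ldots,y_\ell)\wedge\bigwedge_{j}\varphi(x,y_j)$ has no solution in $M$, hence none in any extension of $M$;
\item $\psi$ holds of every increasing $\ell$-tuple from each row;
\item for every $f\colon\omega\to\omega$, the set $\{\varphi(x,a_{if(i)}):i<\omega\}$ is finitely satisfiable.
\end{enumerate}

\begin{thm}\label{thm:ntp}
No existential formula has $\mathsf{TP}_2$ in an existentially closed valued difference field.
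\end{thm}
\begin{proof}
Suppose otherwise. As $v$ and $\res$ are surjective, we may assume that all variables are in the valued field sort. Work in a monster model $\mathfrak U$ of the ordinary first-order theory of $M$. By Ramsey's theorem and compactness, it contains a mutually indiscernible array $(a_{ij})_{i<\omega_1,j\in\mathbb Q}$ satisfying (2) and (3). Let $b$ satisfy $\varphi(x,a_{i1})$ for all $i$.

We write $\bar a$ for the $\sigma$-orbit of a tuple $a$, and $[A]$ for the algebraic closure of the difference field generated by $A$. We use $\dcl_v$ for the field sort of the definable closure in $\ACVF$, that is, for the perfect hull of the henselisation. Let $C_i$ be the model-theoretic algebraic closure of the union of all rows except the $i$-th. The $i$-th row is indiscernible over $C_i$.

\begin{claim}\label{c:row}
For some $i$, any two finite tuples from $[a_{ij}:j\in\mathbb Q]$ with the same type over $C_i$ have the same $\ACVF$-type over $\bar b$.
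\end{claim}
\begin{proof}
Otherwise there are counterexamples $c_i,c_i'$ for every $i$. For infinitely many $i$, the same $\ACVF$-formula $\theta(\bar b,y)$ holds of $c_i$ and fails for $c_i'$. Replacing finitely many $c_i$ by $c'_i$, one at a time, does not change the type of the sequence $(c_i)_i$. So $\theta$ has the independence property, which is impossible in $\ACVF$.
\end{proof}

Fix such an $i$, and write $a_j$ for $a_{ij}$. Let $J=\mathbb Q\setminus[0,\ell+1]$, and put
\[
E=[a_j:j\in J],\quad B=[Eb],\quad A_j=[Ea_j],\quad F_j=[A_jb],\quad A=[A_1\ldots A_\ell].
\]
The sequence $(a_j)_{j\in[0,\ell+1]}$ is indiscernible over $C_iE$. By Ramsey's theorem, compactness and an automorphism, we may enumerate the $A_j$, starting with $a_j$, so that the enumerations are still indiscernible over $C_iE$. By Claim~\ref{c:row}, they are $\ACVF$-indiscernible over $E\bar b$, hence over its algebraic closure $B$. So, for $j=1,\ldots,\ell$, there is an isomorphism of valued fields $g_j\colon F_1\to F_j$ that fixes $B$ pointwise and restricts to an equivariant isomorphism $A_1\to A_j$ sending $a_1$ to $a_j$. Put $H_j=\dcl_v(BA_j)$. Then
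\[
\rho_j=\sigma^{-1}g_j\sigma g_j^{-1}\in\Gal(F_j/H_j).
\]
Below, $j$ and $l$ range over $\{1,\ldots,\ell\}$.

\begin{claim}\label{c:gal}
We have $F_j\cap\dcl_v\bigl(A\cup\bigcup_{l\ne j}F_l\bigr)=H_j$.
\end{claim}
\begin{proof}
Let $d$ belong to the left-hand side. The field $H_j$ is a normal extension of $H'=\dcl_v(\bar b,\bar a_j,\bar a_J)$, and $d$ is algebraic over $H'$. Choose a finite $J_0\subseteq J$ with the following two properties. First, the minimal polynomial of $d$ over $H'$ has coefficients in $\dcl_v(\bar b,\bar a_j,\bar a_{J_0})$. Second, $d$ is $\ACVF$-definable over elements of $[a_{J_0}a_1\ldots a_\ell]$ and of the fields $[b\,a_{J_0}a_l]$ with $l\ne j$.

There is an increasing map $J_0\cup\{1,\ldots,\ell\}\to J\cup\{j\}$ that fixes $J_0\cup\{j\}$. By Claim~\ref{c:row}, some valued field automorphism $\beta$ of $\mathfrak U$ fixes $\bar b$ and moves the orbits $\bar a_q$ according to this map. It sends $[a_{J_0}a_1\ldots a_\ell]$ into $A_j$, and $[b\,a_{J_0}a_l]$ into $B$ for $l\ne j$. So $\beta(d)\in H_j$. As $\beta(d)$ is conjugate to $d$ over $H'$, normality gives $d\in H_j$.
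\end{proof}

Let $\Omega=[Ab]$ and $H=\dcl_v(BA)$. By Claim~\ref{c:gal}, each $\rho_j$ extends to an element of $\Gal(\Omega/H)$ that is trivial on $F_l$ for all $l\ne j$. Let $\rho$ be the product of these extensions, and put $\tau=\sigma\rho$. Since $H$ is henselian, $(\Omega,\tau)$ is a valued difference field. It extends $(A,\sigma)$, and each $g_j$ is an isomorphism $(F_1,\sigma)\to(F_j,\tau)$ sending $(b,a_1)$ to $(b,a_j)$.

By Theorem~\ref{thm:ap}, we may amalgamate $(\Omega,\tau)$ successively with copies of $\mathfrak U$ along $g_1,\ldots,g_\ell$. In the resulting field, $\varphi(b,a_j)$ holds for every $j$. Amalgamate once more, with $\mathfrak U$ over $A$. We obtain an extension of $M$ in which $\psi(a_1,\ldots,a_\ell)\wedge\bigwedge_j\varphi(b,a_j)$ holds, contradicting (1).
\end{proof}

\begin{rem}
The automorphisms $\tau$ and $\sigma$ agree on $\Gamma(\Omega)$. Hence the same proof can be run among $\omega$-increasing fields of equal characteristic, using the amalgamation and model completeness theorems of \cite{DH}. It shows that their model companion is $\NTP$ in the classical sense. In characteristic zero this is due to Chernikov and Hils \cite{CH}; the case of positive characteristic is suggested in the introduction to \cite{DH}.
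\end{rem}

\end{document}
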